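\documentclass[12pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[center]{titlesec}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\detp}{{\det}_{+}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\title{Sharp Sobolev Inequalities In Products Of Nonpositively And Nonnegatively Curved Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Michael--Simon--Sobolev inequality for compact submanifolds of $X\times Y$. Here $X$ is a hyperbolic space or a Cartan--Hadamard manifold of dimension at most three, and $Y$ is a complete manifold with nonnegative sectional curvature. The constant depends only on the dimensions and on the asymptotic volume ratio of $Y$. It is sharp in codimension at most two, where we also determine the case of equality. In particular, compact minimal submanifolds of codimension at most two in $\HH^m\times\R^k$ satisfy the Euclidean isoperimetric inequality.
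\end{abstract}

\section{Introduction}

A bounded domain $D\subset\R^n$ satisfies
$$
|\partial D|\geq n|B^n|^{\frac1n}|D|^{\frac{n-1}{n}},
$$
where $B^n$ is the unit ball. A classical problem, going back to Carleman \cite{Car}, asks when this inequality holds for a minimal submanifold, and how the curvature of the ambient space affects the constant.

Allard \cite{Al} and Michael--Simon \cite{MS} proved a Sobolev inequality on submanifolds of Euclidean space with a non-sharp constant. Hoffman and Spruck \cite{HS} extended it to Riemannian manifolds, with a restriction on the volume when positive curvature is present. Brendle \cite{Br1} found the sharp Euclidean constant in codimension at most two by the ABP method (cf. \cite{Ca}). Han and Xu \cite{HX} reached codimension four, and minimal surfaces of any codimension are treated in \cite{Surf}.

In curved spaces the sharp results depend on the sign of the curvature. For nonnegative sectional curvature, Brendle \cite{Br2} obtained a sharp constant involving the asymptotic volume ratio. For nonpositive curvature, the Euclidean isoperimetric inequality for domains and for area-minimizing fillings is proved in \cite{OA}. This does not apply to a minimal submanifold which fails to minimize area. Impera, Rimoldi and Veronelli \cite{IRV} recently proved the Michael--Simon inequality with the Euclidean constant in hyperbolic space, in codimension at most four. They also report that Ghomi and Stavroulakis have obtained sharp ABP estimates on several classes of Cartan--Hadamard manifolds by means of Thom forms.

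In this paper we treat ambient spaces whose curvature may take both signs. Throughout, $M=X\times Y$ is a Riemannian product with the following properties.
\begin{itemize}
\item[(X)] $X$ is complete and simply connected, has dimension $m\geq2$, and has nonpositive sectional curvature. Either this curvature is constant, or $m\leq3$.
\item[(Y)] $Y$ is complete and connected, has dimension $k$, and has nonnegative sectional curvature. Its asymptotic volume ratio
\begin{equation}\label{avr}
\theta:=\lim_{r\to\infty}\frac{|\{q\in Y:d_Y(o,q)<r\}|}{|B^k|r^k}
\end{equation}
is positive.
\end{itemize}
We allow $Y$ to be a point, with $\theta=1$, but we claim no novelty in that case. Neither of the known methods applies to $M$ as it stands. The Jacobian of the transport map in \cite{Br2} grows exponentially in the directions of $X$. The divergence used in \cite{IRV} has no sign when the curvature is not constant. We apply the two mechanisms at opposite scales: a single transport map moves points a very short distance in $X$ and a very long distance in $Y$.

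For a submanifold $\Sigma$ we write $B$ for the second fundamental form, $H=\tr B$ for the mean curvature vector, and $\nu$ for the outward unit conormal of $\partial\Sigma$. Submanifolds may be immersed, and the boundary may be empty. For a symmetric form $S$ with eigenvalues $\lambda_i$, we put $\detp S=\prod_i\max\{\lambda_i,0\}$. This function of $S$ is continuous and nondecreasing.

Our first result is an ABP estimate, valid in every codimension.

\begin{thm}\label{thm1.1}
Let $\Sigma$ be a compact $n$-dimensional submanifold of $M=X\times Y$, where $m+k=n+p$. Let $u\in C^2(\Sigma)$ satisfy $\langle D^\Sigma u,\nu\rangle\geq1$ on $\partial\Sigma$. For $y\in T_x^\perp\Sigma$ set
$$
v(x,y)=D^\Sigma u(x)+y,\qquad W(x,y)=(D^\Sigma)^2u(x)-\langle B(x),y\rangle,
$$
and let $E=\{(x,y):x\notin\partial\Sigma,\ |v(x,y)|<1\}$. Then
$$
\int_E a(|v|)\,\detp W\,dy\,dx\geq\theta\int_{B^{n+p}}a(|\xi|)\,d\xi
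$$
for every nonnegative lower semicontinuous function $a$ on $[0,1)$.
\end{thm}

It leads to the following Sobolev inequality.

\begin{thm}\label{thm1.2}
Let $\Sigma$ be a compact submanifold of $M=X\times Y$ of dimension $n\geq2$ and codimension $p\geq2$. Every positive smooth function $f$ on $\Sigma$ satisfies
$$
\int_{\partial\Sigma}f+\int_\Sigma\sqrt{|D^\Sigma f|^2+f^2|H|^2}
\geq n\Big(\frac{(n+p)|B^{n+p}|}{p|B^p|}\Big)^{\frac1n}\theta^{\frac1n}
\Big(\int_\Sigma f^{\frac n{n-1}}\Big)^{\frac{n-1}n}.
$$
\end{thm}

For $p=2$ the fraction in parentheses equals $|B^n|$. A hypersurface of $X\times Y$ has codimension two in $X\times(Y\times\R)$, and $Y\times\R$ has the same asymptotic volume ratio as $Y$. This gives:

\begin{cor}\label{cor1.3}
Let $\Sigma$ be a compact submanifold of $M=X\times Y$ of dimension $n\geq2$ and codimension one or two. Every positive smooth function $f$ on $\Sigma$ satisfies
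$$
\int_{\partial\Sigma}f+\int_\Sigma\sqrt{|D^\Sigma f|^2+f^2|H|^2}
\geq n|B^n|^{\frac1n}\theta^{\frac1n}
\Big(\int_\Sigma f^{\frac n{n-1}}\Big)^{\frac{n-1}n}.
$$
\end{cor}

Equality is described by the next theorem.

\begin{thm}\label{thm1.4}
Equality holds in Corollary \ref{cor1.3} if and only if $Y$ is isometric to $\R^k$, the function $f$ is constant, and $\Sigma$ is totally geodesic and isometric to a Euclidean ball.
\end{thm}

The choice $f=1$ yields an isoperimetric inequality.

\begin{cor}\label{cor1.5}
Every compact minimal submanifold $\Sigma$ of $X\times Y$, of dimension $n\geq2$ and codimension one or two, satisfies
$$
|\partial\Sigma|\geq n|B^n|^{\frac1n}\theta^{\frac1n}|\Sigma|^{\frac{n-1}n}.
$$
In particular, the Euclidean isoperimetric inequality holds for such submanifolds of $\HH^m\times\R^k$.
\end{cor}

\begin{rmk}
The constant in Corollary \ref{cor1.3} cannot be improved. When $Y=\R^k$, take $f=1$ on a small geodesic ball of any submanifold. When $X$ is a surface and $Y$ is arbitrary with $k\geq2$, take smooth approximations of large geodesic balls in the totally geodesic submanifold $\{z\}\times Y$. We do not claim that Theorem \ref{thm1.2} is sharp for $p\geq3$.
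\end{rmk}

Theorem \ref{thm1.1} also gives a Fenchel--Willmore--Chen inequality with no restriction on the codimension.

\begin{cor}\label{cor1.7}
Every closed $n$-dimensional submanifold $\Sigma$ of $X\times Y$, of codimension $p\geq1$, satisfies
$$
\int_\Sigma|H|^n\geq n^n\theta\,|S^n|.
$$
\end{cor}

Section 2 proves an estimate for semiconcave functions on $X$. In Section 3 we apply it to a family of such functions indexed by the points of $Y$, and integrate over $Y$.

\section{The case of a single factor}

In this section $X$ satisfies (X). We write $D$ for its Levi-Civita connection and $R$ for its curvature tensor, with the sign for which $R(e_1,e_2,e_1,e_2)$ is the sectional curvature. We fix a continuous function $a:[0,\infty)\to[0,\infty)$ with compact support in $[0,s)$.

We begin with convex functions. The cofactor identity below goes back to Reilly \cite{Re}; see also \cite{GS}. For constant curvature, the next two lemmas are essentially Lemma 2.2 and Proposition 2.3 of \cite{IRV}. In dimension three they are a form of the Gauss--Bonnet theorem (cf. \cite{Kl}).

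\begin{lem}\label{cofactor}
Let $\phi$ be smooth with $S=D^2\phi>0$, and put $v=D\phi$. Where $v\neq0$, define $V=|v|^{-m}(\cof S)v$. Then
\begin{equation}\label{Vgrad}
\langle V,D|v|\rangle=|v|^{1-m}\det S.
\end{equation}
If the curvature is constant or $m=2$, then $\dv V\geq0$. If $m=3$, then
\begin{equation}\label{Vthree}
\dv V=\dv\big(|v|^{-1}Gv\big),\qquad G=\mathrm{Ric}-\tfrac12\mathrm{Scal}\,g.
\end{equation}
\end{lem}

\begin{proof}
We have $D|v|=Sv/|v|$ and $(\cof S)S=(\det S)I$. These give \eqref{Vgrad}, and also
$$
\dv V=|v|^{-m}\langle\dv\cof S,v\rangle.
$$
Diagonalize $S$ at a point, with orthonormal eigenvectors $e_j$ and eigenvalues $\lambda_j$. Differentiating $\cof S=(\det S)S^{-1}$ gives
$$
(\dv\cof S)_l=\sum_{j\neq l}\frac{\det S}{\lambda_j\lambda_l}\,(D_lS_{jj}-D_jS_{lj}).
$$
The Ricci identity therefore yields
\begin{equation}\label{divcof}
\langle\dv\cof S,v\rangle=-\sum_l\sum_{j\neq l}\frac{\det S}{\lambda_j\lambda_l}\,v_l\,R(e_l,e_j,v,e_j).
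\end{equation}
If the curvature is constant or $m=2$, then $R(e_l,e_j,v,e_j)=Kv_l$ for $j\ne l$, where $K\leq0$. Hence \eqref{divcof} is nonnegative.

If $m=3$, then $R(Z_1,Z_2,Z_3,Z_4)=-G(Z_1\times Z_2,Z_3\times Z_4)$. Suppose that $e_i=e_l\times e_j$. The terms $(l,j)$ and $(j,l)$ in \eqref{divcof} add up to
$$
-\lambda_iR(e_l,e_j,v,v_le_j-v_je_l)
=\lambda_iG\big(e_i,v\times(e_i\times v)\big)
=\lambda_iG\big(e_i,|v|^2e_i-v_iv\big).
$$
Summing over $i$, we obtain
$$
\dv V=|v|^{-1}\langle G,S\rangle-|v|^{-3}G(v,Sv).
$$
This is \eqref{Vthree}, because $\dv G=0$.
\end{proof}

\begin{lem}\label{convex}
Let $\Omega\subset X$ be a closed geodesic ball and let $\phi\in C^\infty(\Omega)$ satisfy $D^2\phi>0$. Suppose that $\phi$ has an interior minimum and that $|D\phi|\geq s$ on $\partial\Omega$. Then
$$
\int_\Omega a(|D\phi|)\det D^2\phi\geq\int_{\R^m}a(|\xi|)\,d\xi.
$$
\end{lem}

\begin{proof}
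We keep the notation of Lemma \ref{cofactor}. By strict convexity, the minimum point $z_0$ is the only zero of $v$. Put $S_0=S(z_0)$. The outward flux of $V$ through the sphere of radius $\delta$ about $z_0$ tends, as $\delta\to0$, to
$$
\det S_0\int_{S^{m-1}}|S_0\omega|^{-m}d\omega=|S^{m-1}|.
$$
Set $b(t)=\int_t^\infty a(\tau)\tau^{m-1}d\tau$. Then $b(|v|)=0$ on $\partial\Omega$, and $|S^{m-1}|\,b(0)=\int_{\R^m}a(|\xi|)d\xi$.

Suppose that the curvature is constant or $m=2$. By Lemma \ref{cofactor},
$$
\dv\big(b(|v|)V\big)\geq-a(|v|)\det S.
$$
The assertion follows on integrating outside a small ball about $z_0$ and letting its radius tend to zero.

Suppose that $m=3$. The field $V-|v|^{-1}Gv$ is divergence free. It has the same limiting flux at $z_0$ as $V$, since $|v|^{-1}Gv$ is bounded. Multiplying it by $b(|v|)$ and integrating the divergence gives
$$
\int_\Omega a(|v|)\det S=|S^2|\,b(0)+\int_\Omega a(|v|)\,G(v,Sv).
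$$
Put $b_1(t)=\int_t^\infty a(\tau)\tau\,d\tau$. The divergence theorem for $b_1(|v|)Gv$ shows that
$$
\int_\Omega a(|v|)\,G(v,Sv)=\int_\Omega b_1(|v|)\langle G,S\rangle.
$$
For a unit vector $e$, the number $-G(e,e)$ is the sectional curvature of $e^\perp$. Thus $G\geq0$, and the last integral is nonnegative.
\end{proof}

We now remove the convexity assumption. In place of a convex envelope, we use the exponential penalization introduced by Berman \cite{Be} in complex geometry. It requires the following existence theorem, which is a special case of the results of Guan--Li \cite{GL} and Guan \cite[Section 5]{Gu}.

\begin{lem}\label{guan}
Let $\Omega$ be a compact smooth domain in a Riemannian manifold, and let $\psi\in C^\infty(\Omega\times\R)$ be positive. Suppose that $\underline\phi\in C^\infty(\Omega)$ satisfies $D^2\underline\phi>0$ and $\det D^2\underline\phi>\psi(\cdot,\underline\phi)$ on $\Omega$. Then there is $\phi\in C^\infty(\Omega)$ such that
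$$
D^2\phi>0,\qquad\det D^2\phi=\psi(\cdot,\phi)\ \text{ in }\Omega,\qquad\phi=\underline\phi\ \text{ on }\partial\Omega.
$$
\end{lem}

Recall that, by Alexandrov's theorem, a locally semiconcave function has a second order Taylor expansion at almost every point. This defines its Hessian almost everywhere.

\begin{lem}\label{semiconcave}
Let $w$ be locally semiconcave on $X$, and suppose that $w(z)/d_X(z_1,z)\to+\infty$ as $z\to\infty$, for some $z_1\in X$. Then
$$
\int_Xa(|Dw|)\,\detp D^2w\geq\int_{\R^m}a(|\xi|)\,d\xi.
$$
\end{lem}

\begin{proof}
Choose a closed ball $\Omega$ with center $z_1$ and radius $\ell$, and a constant $c$, such that
\begin{equation}\label{level}
w(z_1)+s\ell<c<\min_{\partial\Omega}w.
\end{equation}
We prove the inequality with the integral restricted to $\Omega$.

It is enough to do so for smooth $w$. Indeed, mollify $w$ in normal coordinates at $z_1$. The mollifications converge uniformly on $\Omega$, so they eventually satisfy \eqref{level}. Their gradients and Hessians converge almost everywhere, and their Hessians are uniformly bounded above on $\Omega$. Dominated convergence therefore applies.

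Let $w$ be smooth and let $\eta,\beta>0$. Choose a smooth function $\chi$ on $\Omega$ with
$$
\detp D^2w<\chi\leq\detp D^2w+\eta,
$$
and consider the problem
\begin{equation}\label{MA}
\det D^2\phi=e^{\beta(\phi-w)}\chi\ \text{ in }\Omega,\qquad\phi=c\ \text{ on }\partial\Omega.
\end{equation}
The function $\underline\phi=c+\frac\Lambda2(d_X(z_1,\cdot)^2-\ell^2)$ satisfies $\underline\phi\leq c$ and $D^2\underline\phi\geq\Lambda g$. It is thus a strict subsolution for large $\Lambda$. By Lemma \ref{guan}, problem \eqref{MA} has a smooth solution with $D^2\phi>0$. Convexity gives $\phi\leq c$.

We claim that $\phi\leq w$. Otherwise $\phi-w$ has a positive maximum, which is interior by \eqref{level}. At this point $0<D^2\phi\leq D^2w$, so $\det D^2\phi<\chi$. This contradicts \eqref{MA}.

In particular $\phi(z_1)<c-s\ell$. Hence $\phi$ has an interior minimum, and convexity along radial geodesics gives $|D\phi|>s$ on $\partial\Omega$. So Lemma \ref{convex} applies to $\phi$.

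The function $h=w-\phi$ is nonnegative and satisfies $D^2h\leq C_0g$, where $C_0>0$ does not depend on $\beta$. Choose $\rho\in(0,1)$ such that $w-c\geq\rho$ within distance $\rho$ of $\partial\Omega$, and let $0<\delta<\rho^2$. A point with $h<\delta$ lies at distance more than $\rho$ from $\partial\Omega$. Following the geodesic from this point in the direction $-Dh$ for a length $\sqrt\delta$, we find
$$
|Dw-D\phi|\leq C_1\sqrt\delta,\qquad C_1=1+\tfrac12C_0.
$$
At such a point $\det D^2\phi\leq\chi$. At all other points $\det D^2\phi\leq e^{-\beta\delta}\chi$. Let $\omega$ be a modulus of continuity of $a$. By Lemma \ref{convex},
$$
\int_{\R^m}a(|\xi|)\,d\xi\leq\int_\Omega\Big(a(|Dw|)+\omega(C_1\sqrt\delta)+e^{-\beta\delta}\sup a\Big)\chi.
$$
Let $\beta\to\infty$, then $\delta\to0$, and finally $\eta\to0$.
\end{proof}

\section{The case of submanifolds}

Let $\Sigma,u,v,W,E$ be as in Theorem \ref{thm1.1}. We identify a point $x\in\Sigma$ with its image $(x',x'')\in X\times Y$, and write $\tau=(\tau',\tau'')$ for the components of a tangent vector. Put $r_0=\max_{x\in\Sigma}d_Y(o,x'')$. If $Y$ is a point, all terms involving $Y$ are to be omitted.

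Fix $0<\varepsilon<1$ and $r>r_0$. For $(z,q)\in X\times Y$ define
$$
c(x;z,q)=\frac{d_X(x',z)^2}{2\varepsilon}+\frac{d_Y(x'',q)^2}{2r},\qquad
w(z,q)=\min_{x\in\Sigma}\big(u(x)+c(x;z,q)\big).
$$
The function $w$ is locally semiconcave on $M$, being a minimum of uniformly locally semiconcave functions. For fixed $q$ it grows quadratically in $z$. The associated transport map is the $C^1$ map
$$
\Phi:E\to M,\qquad\Phi(x,y)=\big(\exp_{x'}(\varepsilon v'),\exp_{x''}(rv'')\big),\quad v=v(x,y).
$$
It is a two-scale version of the map in \cite{Br2}. Short-range transport in hyperbolic space is also used in \cite{IRV}.

We call $(z,q)$ \emph{regular} if $w$ has a second order Taylor expansion there. Almost every point is regular. At a regular point we set
$$
\varrho(z,q)=\Big(|D_zw|^2+\frac{d_Y(o,q)^2}{r^2}\Big)^{\frac12}.
$$

\begin{lem}\label{contact}
Let $(z,q)$ be regular with $\varrho(z,q)<1-r_0/r$, and let $x$ attain the minimum which defines $w(z,q)$. Then $q$ is not in the cut locus of $x''$. Moreover, there is $y\in T_x^\perp\Sigma$ such that
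$$
(x,y)\in E,\qquad\Phi(x,y)=(z,q),\qquad\big||v(x,y)|-\varrho(z,q)\big|\leq r_0/r.
$$
\end{lem}

\begin{proof}
The function $u(x)+c(x;\cdot,\cdot)$ touches $w$ from above at $(z,q)$. Hence the symmetric second difference quotients
$$
\frac{d_Y(x'',\exp_q\zeta)^2+d_Y(x'',\exp_q(-\zeta))^2-2d_Y(x'',q)^2}{|\zeta|^2},\qquad0<|\zeta|<1,
$$
are bounded below. At a point of the cut locus their infimum is $-\infty$, by \cite[Proposition 2.5]{CMS}. So $q$ is not in the cut locus of $x''$, and $c$ is smooth near $(x;z,q)$.

Let $v=-D_xc(x;z,q)$, where the gradient is taken in $M$. Then $z=\exp_{x'}(\varepsilon v')$ and $q=\exp_{x''}(rv'')$. The touching property gives $|D_zw|=d_X(x',z)/\varepsilon=|v'|$, while $|v''|=d_Y(x'',q)/r$. By the triangle inequality, $\big||v|-\varrho\big|\leq r_0/r$. In particular $|v|<1$.

If $x\in\partial\Sigma$, the derivative of $u+c$ in the direction $\nu$ is at least $1-|v|>0$. This is impossible at a minimum. Thus $x$ is an interior point, and the tangential part of $v$ is $D^\Sigma u(x)$. We take $y$ to be the normal part of $v$.
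\end{proof}

The next lemma compares the Hessian in the $X$-variables with the Jacobian in all variables. The terms of size $1/\varepsilon$ cancel because the determinant of one block matrix can be computed in two ways.

\begin{lem}\label{jacobian}
There is a constant $C$, depending only on $X$ and $\Sigma$, with the following property for all sufficiently small $\varepsilon$. In the situation of Lemma \ref{contact},
$$
\detp D_z^2w(z,q)\,|\det D\Phi(x,y)|\leq(1+C\varepsilon)\,r^k\,\detp\Big(W(x,y)+\big(\tfrac1r+C\varepsilon\big)g\Big).
$$
\end{lem}

\begin{proof}
Regard $c$ as a function on $M\times M$. Let $A'$, $A''$ and $N$ be its Hessians in $x'$, $x''$ and $z$, respectively. Let
$$
L':T_zX\to T_{x'}X,\qquad L'':T_qY\to T_{x''}Y
$$
be the negatives of its mixed second derivatives.

We have $d_X(x',z)\leq\varepsilon$. Identify $T_zX$ with $T_{x'}X$ by parallel transport. The Jacobi equation then gives
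\begin{equation}\label{small}
A',\ L',\ N=\varepsilon^{-1}\big(I+O(\varepsilon^2)\big),
\end{equation}
uniformly for $x\in\Sigma$. The map $L''$ is the inverse of the differential of $v''\mapsto\exp_{x''}(rv'')$. Since $Y$ has nonnegative sectional curvature, the Hessian and volume comparison theorems give
\begin{equation}\label{large}
A''\leq\frac1rI,\qquad|\det L''|^{-1}\leq r^k.
\end{equation}

The Hessian of $u+c(\cdot;z,q)$ on $\Sigma$ at $x$ is the form
$$
P(\tau,\tau)=W(\tau,\tau)+A'(\tau',\tau')+A''(\tau'',\tau'').
$$
It is nonnegative because $x$ is an interior minimum. Near $(x,y)$, the map $\Phi$ satisfies $-D_xc(x;\Phi)=v$. Differentiating this relation gives
$$
(L'\oplus L'')\,d\Phi=(A'\oplus A'')\,dx+Dv.
$$
On variations of $y$ alone, the right side is the identity of $T_x^\perp\Sigma$. On a variation $\tau$ of $x$ along which $y$ is parallel for the normal connection, its tangential part is $P\tau$. It is therefore block triangular, and
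\begin{equation}\label{DPhi}
|\det D\Phi(x,y)|=\frac{\det P}{|\det L'|\,|\det L''|}.
\end{equation}
We may assume that $P>0$ and $D_z^2w>0$, since otherwise the left side of the assertion vanishes.

Consider the Hessian of $u+c$ in the variables $(x,z)\in\Sigma\times X$:
$$
Q(\tau,\zeta)=P(\tau,\tau)-2\langle\tau',L'\zeta\rangle+N(\zeta,\zeta).
$$
The function $u+c-w$ of $(x,z)$ is nonnegative and vanishes at our point. Hence
$$
D_z^2w(\zeta,\zeta)\leq Q(\tau,\zeta)\qquad\text{for all }\tau,\zeta.
$$
In particular $Q\geq0$. Minimizing over $\tau$ shows that $D_z^2w$ is bounded above by the Schur complement of $P$ in $Q$. Therefore
\begin{equation}\label{schur1}
\det D_z^2w\cdot\det P\leq\det Q.
\end{equation}
Minimizing instead over $\zeta$, we get $\det Q=\det N\cdot\det Z$, where
$$
Z(\tau,\tau)=W(\tau,\tau)+A''(\tau'',\tau'')+\big(A'-L'N^{-1}(L')^{*}\big)(\tau',\tau')\geq0.
$$
By \eqref{small}, we have $A'-L'N^{-1}(L')^*=O(\varepsilon)$. With \eqref{large}, this gives
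\begin{equation}\label{schur2}
0\leq Z\leq W+\big(\tfrac1r+C\varepsilon\big)g.
\end{equation}
Finally, $\det N/|\det L'|=1+O(\varepsilon^2)$ by \eqref{small}. The assertion follows from \eqref{large}, \eqref{DPhi}, \eqref{schur1} and \eqref{schur2}.
\end{proof}

We can now prove the results stated in Section 1.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1.1}}]
By monotone convergence, we may assume that $a$ is continuous and supported in $[0,s_0]$ for some $s_0<1$. Extend it by zero to $[0,\infty)$, and let $\omega$ be its modulus of continuity. Take $r$ so large that $s_0<1-r_0/r$.

For each $q\in Y$, apply Lemma \ref{semiconcave} to $w(\cdot,q)$ with the weight
$$
t\mapsto a\Big(\sqrt{t^2+d_Y(o,q)^2/r^2}\Big).
$$
Integrating over $q$ gives
\begin{equation}\label{lower}
\int_Ma(\varrho)\,\detp D_z^2w\geq\int_YF\Big(\frac{d_Y(o,q)}r\Big)dq,
\end{equation}
where $F(t)=\int_{\R^m}a\big(\sqrt{|\xi|^2+t^2}\big)d\xi$. The function $F$ is continuous and has compact support. So \eqref{avr} implies
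\begin{equation}\label{limit}
\lim_{r\to\infty}r^{-k}\int_YF\Big(\frac{d_Y(o,q)}r\Big)dq
=\theta\int_{\R^k}F(|\zeta|)\,d\zeta
=\theta\int_{B^{n+p}}a(|\xi|)\,d\xi.
\end{equation}

Every regular point with $a(\varrho)>0$ has a preimage $(x,y)\in E$ at which the conclusions of Lemmas \ref{contact} and \ref{jacobian} hold. At this preimage $a(\varrho)\leq a(|v|)+\omega(r_0/r)$. By the area formula,
\begin{equation}\label{upper}
\begin{aligned}
&r^{-k}\int_Ma(\varrho)\,\detp D_z^2w\\
&\qquad\leq(1+C\varepsilon)\int_E\Big(a(|v|)+\omega\big(\tfrac{r_0}r\big)\Big)\detp\Big(W+\big(\tfrac1r+C\varepsilon\big)g\Big)dy\,dx.
\end{aligned}
\end{equation}
The set $E$ has finite measure, $W$ is bounded on it, and $\detp$ is continuous. Hence the right side of \eqref{upper} tends to $\int_Ea(|v|)\detp W$ as $\varepsilon\to0$ and $r\to\infty$. Together with \eqref{lower} and \eqref{limit}, this proves the theorem.
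\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1.7}}]
Take $u=0$ and $a=1$ in Theorem \ref{thm1.1}. The arithmetic-geometric mean inequality gives $\detp W\leq n^{-n}(-\langle H,y\rangle)_+^n$. Therefore
$$
\theta|B^{n+p}|\leq n^{-n}\int_\Sigma|H|^n\int_{B^p}(y_1)_+^n\,dy.
$$
Polar coordinates in the first factor of $\R^{n+1}\times\R^{p-1}$ show that the last integral equals $|B^{n+p}|/|S^n|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1.2}}]
The passage from Theorem \ref{thm1.1} to the Sobolev inequality follows Brendle \cite{Br1}. Since $t\mapsto t^{(n-1)/n}$ is strictly subadditive, it suffices to treat connected $\Sigma$, and equality can occur only in that case. The left side of the inequality is positive, because Corollary \ref{cor1.7} excludes closed minimal submanifolds. After multiplying $f$ by a constant, we may assume that
\begin{equation}\label{scale}
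\int_{\partial\Sigma}f+\int_\Sigma\sqrt{|D^\Sigma f|^2+f^2|H|^2}=n\int_\Sigma f^{\frac n{n-1}}.
\end{equation}
This is the compatibility condition for the Neumann problem
$$
\left\{
\begin{aligned}
&\dv_\Sigma(fD^\Sigma u)=nf^{\frac n{n-1}}-\sqrt{|D^\Sigma f|^2+f^2|H|^2}&&\text{in }\Sigma,\\
&\langle D^\Sigma u,\nu\rangle=1&&\text{on }\partial\Sigma.
\end{aligned}
\right.
$$
The data are Lipschitz, so Schauder theory \cite{GT} provides a solution $u\in C^{2,\gamma}(\Sigma)$. Whenever $|v|\leq1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
\begin{aligned}
f\tr W&=nf^{\frac n{n-1}}-\sqrt{|D^\Sigma f|^2+f^2|H|^2}-\langle D^\Sigma f,D^\Sigma u\rangle-f\langle H,y\rangle\\
&\leq nf^{\frac n{n-1}}.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{det}
\detp W\leq f^{\frac n{n-1}}\qquad\text{if }|v|\leq1.
\end{equation}

Let $0<\sigma<1$. Since $p\geq2$, the set $\{y\in T_x^\perp\Sigma:\sigma<|v|<1\}$ has measure
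$$
|B^p|\Big((1-|D^\Sigma u|^2)_+^{\frac p2}-(\sigma^2-|D^\Sigma u|^2)_+^{\frac p2}\Big)\leq\frac p2|B^p|(1-\sigma^2).
$$
Apply Theorem \ref{thm1.1} with $a$ equal to the indicator function of $(\sigma,1)$. By \eqref{det},
\begin{equation}\label{annulus}
\theta|B^{n+p}|(1-\sigma^{n+p})\leq\int_{E\cap\{|v|>\sigma\}}\detp W\leq\frac p2|B^p|(1-\sigma^2)\int_\Sigma f^{\frac n{n-1}}.
\end{equation}
Dividing by $1-\sigma$ and letting $\sigma\to1$, we obtain
$$
(n+p)|B^{n+p}|\,\theta\leq p|B^p|\int_\Sigma f^{\frac n{n-1}}.
$$
In view of \eqref{scale}, this is the required inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1.4}}]
The stated conditions clearly give equality. Conversely, suppose that equality holds. Replacing $Y$ by $Y\times\R$ if necessary, we may assume that $p=2$. We use the notation of the preceding proof. Then $\Sigma$ is connected, and
\begin{equation}\label{equal}
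\int_\Sigma f^{\frac n{n-1}}=\theta|B^n|.
\end{equation}

Let $U=\{x\in\Sigma\setminus\partial\Sigma:|D^\Sigma u(x)|<1\}$. For $x\in U$, let $J(x)$ be the average of $\detp W(x,y)$ over the circle $\{y:|v(x,y)|=1\}$. Divide the first inequality in \eqref{annulus} by $\pi(1-\sigma^2)$ and let $\sigma\to1$. Dominated convergence and \eqref{det} give
$$
\theta|B^n|\leq\int_UJ\leq\int_\Sigma f^{\frac n{n-1}}.
$$
By \eqref{equal}, the set $U$ has full measure. By continuity, equality holds in \eqref{det} for all $x\in U$ and all $y$ with $|v(x,y)|=1$.

For these $(x,y)$, equality holds both in \eqref{trace} and in the arithmetic-geometric mean inequality. Thus
$$
(D^\Sigma)^2u-\langle B,y\rangle=f^{\frac1{n-1}}g
$$
for every $y$ on a circle of positive radius about the origin of $T_x^\perp\Sigma$. It follows that $B=0$ and $(D^\Sigma)^2u=f^{1/(n-1)}g$ on $U$. Equality in \eqref{trace} now reads $|D^\Sigma f|=-\langle D^\Sigma f,D^\Sigma u\rangle$, which forces $D^\Sigma f=0$ on $U$. Since $U$ is dense, $\Sigma$ is totally geodesic and $f=\lambda^{n-1}$ for some constant $\lambda>0$. Moreover,
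$$
(D^\Sigma)^2u=\lambda g,\qquad|D^\Sigma u|\leq1.
$$
In particular $u$ is smooth, $\partial\Sigma\neq\varnothing$, and $D^\Sigma u=\nu$ on $\partial\Sigma$.

The flow $\varphi_t$ of $-D^\Sigma u$ is defined on $\Sigma$ for all $t\geq0$. It satisfies
$$
\varphi_t^*g=e^{-2\lambda t}g,\qquad|D^\Sigma u|\circ\varphi_t=e^{-\lambda t}|D^\Sigma u|.
$$
So it contracts $\Sigma$ to the interior minimum point $x_0$ of $u$. The norm of the curvature of $\Sigma$ at $x$ is $e^{-2\lambda t}$ times its norm at $\varphi_t(x)$. Letting $t\to\infty$ shows that $\Sigma$ is flat.

In Euclidean coordinates centered at $x_0$ we have $u=u(x_0)+\lambda|x|^2/2$. For large $t$, the domain $\varphi_t(\Sigma)$ lies in this chart, and its boundary lies on the sphere $|x|=e^{-\lambda t}/\lambda$. It is therefore the ball bounded by that sphere. Hence $\Sigma$ is isometric to a Euclidean ball of radius $1/\lambda$.

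It follows that $\int_\Sigma f^{n/(n-1)}=|B^n|$, and \eqref{equal} gives $\theta=1$. By the equality case of the Bishop--Gromov theorem, $Y$ is isometric to $\R^k$.
\end{proof}

We close with a comment on the scope of the method. Apart from the requirement that $X$ be a Cartan--Hadamard manifold, hypothesis (X) enters only through Lemma \ref{convex}. All our results therefore hold for any Cartan--Hadamard factor on which that lemma is true. We have not been able to prove the lemma for complex hyperbolic space, or for a product of two hyperbolic spaces.

\end{document}
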